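\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,mathtools,enumerate,tabularx,tikz}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\bipc}{\operatorname{\mathsf{bi-IPC}}}
\newcommand{\lc}{\operatorname{\mathsf{bi-GD}}}
\newcommand{\ipc}{\mathsf{IPC}}
\newcommand{\cpc}{\mathsf{CPC}}
\newcommand{\G}{\mathsf{G}_3}
\newcommand{\Sim}{\mathsf{Sim}}
\newcommand{\Kt}{\mathsf{K}_t}
\newcommand{\NExt}{\operatorname{NExt}}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\F}{\mathfrak{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\up}{{\uparrow}}
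\newcommand{\down}{{\downarrow}}
\newcommand{\bx}{{\boxdot}}
\newcommand{\du}{\langle\up\rangle}
\newcommand{\dd}{\langle\down\rangle}
\let\leq=\leqslant
\let\geq=\geqslant

\title{Lattices of extensions of bi-intermediate logics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which lattices occur as the lattice $\Lambda(L)$ of consistent extensions of a bi-intermediate logic $L$. This solves the Birkhoff--Maltsev problem for varieties of bi-Heyting algebras. Call a distributive algebraic lattice \emph{linked} if it has at most countably many compact elements, $1$ is compact, and $a\wedge b$ is compact whenever $a$ and $b$ are compact and $a\vee b=1$. The nontrivial lattices $\Lambda(L)$ are exactly the linked lattices with a new top added. Moreover, the linked lattices are exactly the lattices of extensions of tense logics, and of normal modal logics with any fixed finite number $n\geq2$ of operators. It follows that the intervals in the lattice of bi-intermediate logics are exactly the distributive algebraic lattices with at most countably many compact elements.

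The proof realizes every linked lattice by a subshift and uses a simulation theorem: the nonclassical consistent extensions of a single finitely axiomatizable bi-intermediate logic form a copy of the lattice of all tense logics. This isomorphism preserves and reflects finite axiomatizability, decidability, Kripke completeness, the finite model property, tabularity and local tabularity.
\end{abstract}

\maketitle

\section{Introduction}

\emph{Bi-intuitionistic logic} $\bipc$ arises from intuitionistic logic $\ipc$ by adding a connective $\gets$ dual to implication \cite{Rau}. In a Kripke model, $\varphi\gets\psi$ holds at $x$ when some $y\leq x$ satisfies $\varphi$ but not $\psi$. The consistent axiomatic extensions of $\bipc$ are the \emph{bi-intermediate logics}. Each of them, say $L$, corresponds to a variety of bi-Heyting algebras, and the lattice $\Lambda(L)$ of its consistent extensions is dual to the lattice of nontrivial subvarieties of that variety.

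Far less is known about $\Lambda(\bipc)$ than about the lattice $\Lambda(\ipc)$ of intermediate logics. Wolter \cite{Wol} identified it with the lattice of consistent tense logics above $\mathsf{Grz.t}$ and showed that only two bi-Heyting algebras are splitting (see also \cite{DKT}). Bezhanishvili, Martins and Moraschini \cite{BMM} investigated the logic of co-trees
\[
\lc\coloneqq\bipc+(p\to q)\vee(q\to p).
\]
They proved that $\Lambda(\lc)$ has the size of the continuum, although its intuitionistic counterpart is a countable chain. They also characterized its locally tabular members, and this characterization was made effective in \cite{MM}. The contrast with the intuitionistic case suggests a general question: \emph{which lattices are of the form $\Lambda(L)$?}

This is an instance of the problem, raised by Birkhoff \cite{Bir} and Maltsev \cite{Mal}, of describing lattices of subvarieties. For varieties in general, Je\v{z}ek \cite{Jez} described the intervals in lattices of equational theories. Lampe \cite{Lam} found that the full lattice of extensions of a theory obeys further restrictions, but his condition holds in every distributive lattice. For modal and intermediate logics, the cardinalities of intervals were studied recently in \cite{ABT}. We know of no earlier description of the isomorphism types of lattices of extensions for bi-intermediate, tense or polymodal logics.

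Our main result (Theorem \ref{main}) gives such a description. Call a distributive algebraic lattice \emph{linked} if it has at most countably many compact elements, its top $1$ is compact, and
\begin{equation}\label{link}
a,b\text{ compact and }a\vee b=1\ \Longrightarrow\ a\wedge b\text{ compact}.
\end{equation}
Then the nontrivial lattices $\Lambda(L)$ are precisely the lattices $D\oplus1$ obtained by adding a new top to a linked lattice $D$. The linked lattices themselves are precisely the lattices of extensions of tense logics, and of normal modal logics with $n$ operators, for each finite $n\geq2$ (Corollary \ref{modal}). Condition \eqref{link} reflects the connectedness of frames. It is a real restriction (Example \ref{example}), but it disappears when we pass to intervals (Corollary \ref{intervals}).

The proof has two independent ingredients. The first is a simulation of all tense logics in bi-intuitionistic logic (Theorem \ref{simulation}). We construct a finitely axiomatizable logic $\Sim$, whose frames have depth at most two, with
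\[
\Lambda(\Sim)\cong\NExt(\Kt)\oplus1,
\]
and we show that the standard properties of logics transfer in both directions. This is modelled on the simulation of polymodal logics by unimodal ones due to Thomason \cite{Tho} and Kracht and Wolter \cite{KW}. There, the sorts of the simulating frames are named by variable-free formulas. In $\bipc$ every such formula is equivalent to $\bot$ or $\top$, so we use instead frames whose sorts survive in every bi-p-morphic image with more than two points. Controlling morphic images by pendant paths is an idea familiar from the study of $\mathsf{KTB}$ \cite{KKMS,KM}.

The second ingredient is that every linked lattice is the lattice of open invariant subsets of a subshift (Proposition \ref{subshift}). It is related to the realization of ideal lattices of AF algebras by Bratteli and Elliott \cite{BE}, where no condition like \eqref{link} appears, and its proof uses a tower of graphs in the style of \cite{GM}. Modal logics built from infinite words appear in \cite[Ch.~7]{Kra}.

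\section{Preliminaries}

We refer to \cite[Sec.~2]{BMM} and \cite{Esa} for bi-Heyting algebras and their duals, and to \cite{CZ,Kra} for modal logic.

\subsection{Lattices}
An element $a$ of a complete lattice is \emph{compact} if $a\leq\bigvee A$ implies $a\leq\bigvee A_0$ for some finite $A_0\subseteq A$. The lattice is \emph{algebraic} if every element is a join of compact ones. Every distributive algebraic lattice is isomorphic to the lattice of open sets of a sober space with a basis of compact open sets \cite[Ch.~V]{GHK}. Sobriety means that every completely prime filter of open sets consists of the open neighbourhoods of a unique point.

For all the logics considered below, the extensions of a logic $L$ form an algebraic lattice whose compact elements are the logics $L+\alpha$. This lattice is distributive, because the corresponding algebras have lattice reducts \cite{Jon}.

\subsection{Bi-intermediate logics and bi-Esakia spaces}
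We abbreviate $\neg\varphi\coloneqq\varphi\to\bot$ and $\bx\varphi\coloneqq\neg(\top\gets\varphi)$. Extensions of $\bipc$ are required to be closed under modus ponens, substitution and the rule $\varphi/\bx\varphi$. The greatest consistent one is classical logic $\cpc$.

A \emph{bi-Esakia space} is a Priestley space $Y$ in which $\up U$ and $\down U$ are clopen whenever $U$ is. Its clopen upsets form a bi-Heyting algebra with
\[
U\to V=Y\smallsetminus\down(U\smallsetminus V)\qquad\text{and}\qquad U\gets V=\up(U\smallsetminus V),
\]
and valuations take their values in this algebra. Every clopen set is a Boolean combination of clopen upsets, and $\up$ and $\down$ preserve closed sets. The sets of maximal and of minimal points are closed, and every point lies between a minimal and a maximal one.

A \emph{bi-p-morphism} is a map $f$ between posets with $f[\up y]=\up f(y)$ and $f[\down y]=\down f(y)$ for all $y$. Under duality, homomorphisms correspond to continuous bi-p-morphisms and subalgebras to images under such maps. Homomorphic images correspond to closed sets that are both upsets and downsets. Every extension of $\bipc$ is the logic $\Log(Y)$ of some bi-Esakia space $Y$.

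Two distinct comparable points of a poset are \emph{neighbours}. The words \emph{degree}, \emph{path}, \emph{connected} and \emph{component} always refer to the resulting graph, never to a topology. Bi-p-morphisms map components onto components. A component is \emph{large} if it has at least three points, and $Y^\circ$ is the union of the large components of $Y$.

Put $B_n(y)\coloneqq(\down\up)^n\{y\}$. This set contains all points at graph distance at most $n$ from $y$, and $z\in B_n(y)$ iff $y\in B_n(z)$. In a bi-Esakia space it is closed. The formula $\bx^n\varphi$ is true at $y$ iff $\varphi$ is true throughout $B_n(y)$. If $\to$ and $\gets$ are nested at most $n$ deep in $\varphi$, then the truth of $\varphi$ at $y$ depends only on the valuation on $B_n(y)$. We call this fact, and its modal analogue, \emph{locality}.

We say that $\varphi$ \emph{can fail} at $y$ if it is false at $y$ under some valuation. By the deduction theorem for $\bipc$, we have $\psi\in L+\varphi$ iff $\bx^m(\varphi_1\wedge\dots\wedge\varphi_k)\to\psi\in L$ for some $m$ and some substitution instances $\varphi_i$ of $\varphi$. In that case, in every space validating $L$,
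\begin{equation}\label{deduction}
\text{if $\psi$ can fail at $y$, then $\varphi$ can fail at some point of $B_m(y)$.}
\end{equation}

Let $\G$ be the logic of the two-element chain. Let $\gamma\coloneqq\gamma_1\wedge\gamma_2\wedge\gamma_3$, where
\[
\gamma_1\coloneqq p\vee\big(p\to(q\vee\neg q)\big),\quad
\gamma_2\coloneqq(p\to q)\vee(q\to p),\quad
\gamma_3\coloneqq\neg\big((p\gets q)\wedge(q\gets p)\big).
\]
The next lemma is essentially known (cf.\ \cite{DKT,Wol}).

\begin{Lemma}\label{gthree}
Let $Y$ be a bi-Esakia space.
\begin{enumerate}[\normalfont(i)]
\item A point $y$ lies in $Y^\circ$ iff $\bx\gamma$ can fail at $y$. In particular, $Y^\circ$ is open.
\item No theorem of $\G$ can fail outside $Y^\circ$, and $\G=\bipc+\gamma$.
\item Every bi-intermediate logic other than $\cpc$ is contained in $\G$.
\end{enumerate}
\end{Lemma}

\begin{proof}
A component that is not large is a chain with at most two points, so it validates $\G$. Moreover, $\gamma\in\G$. Every $y\in Y^\circ$ lies in a connected subposet $\{a,b,c\}$ with three elements. By Priestley separation, $\gamma_1$ can fail at $a$ if $a<b<c$. Likewise $\gamma_2$ can fail at $a$ if $b,c$ are incomparable and above $a$, and $\gamma_3$ can fail at $a$ if they are incomparable and below $a$. Up to renaming these are all the cases, and in each of them $a\in B_1(y)$. This proves (i) and (ii).

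For (iii), suppose that $Y$ does not validate $\cpc$. Then it has a minimal point $x$ that is not maximal, and no point of the component of $x$ is both minimal and maximal. Let $\alpha\notin\G$ have nesting depth at most $n$. The maximal and the minimal points in $B_{n+1}(x)$ form disjoint closed sets, so some clopen upset $U$ contains the former and misses the latter. Send $U$ to the top of the two-element chain and its complement to the bottom. This map satisfies the defining equations of a bi-p-morphism at every point of $B_n(x)$, and it sends $x$ to the bottom. Pulling back a valuation that refutes $\alpha$, we see that $\alpha$ can fail at $x$.
\end{proof}

Thus $\Lambda(L)=[L,\G]\oplus1$ for every bi-intermediate logic $L\neq\cpc$.

\subsection{Tense logics}
\emph{Tense formulas} are built with the Boolean connectives and two diamonds $\Diamond_F,\Diamond_P$, which are interpreted by a relation $R$ and by its converse. The least normal tense logic is $\Kt$. We write $\NExt(T)$ for the lattice of all normal extensions of $T$, including the inconsistent one. A \emph{tense space} is a descriptive general frame for this language, viewed as a Stone space whose clopen sets are the admissible ones. Every tense logic is the logic of a tense space, possibly the empty one.

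A bi-Esakia space is also a tense space with the relation $\leq$. In this reading we write the diamonds as $\du,\dd$ and speak of \emph{order formulas}. Their variables range over all clopen sets. Via the G\"odel translation, bi-intuitionistic formulas count as order formulas, and $\bx$ is the operator $[\up][\down]$. We need the following easy case of Wolter's correspondence \cite{Wol}.

\begin{Lemma}\label{translation}
For every order formula $\chi$ there is a bi-intuitionistic formula $\chi^{\mathrm i}$ such that $Y\models\chi$ iff $Y\models\chi^{\mathrm i}$, for all bi-Esakia spaces $Y$ without three-element chains.
\end{Lemma}

\begin{proof}
In such a space every clopen set $Z$ equals $\up Z\smallsetminus\up(\up Z\smallsetminus Z)$. So we may replace each variable of $\chi$ by a difference of two variables ranging over clopen upsets. The operators $\up$ and $\down$ distribute over unions, and on a difference of upsets they are given by $\gets$ and by the complement of $\to$. Hence the resulting formula is equivalent to a Boolean combination of bi-intuitionistic formulas. Write this combination as a conjunction of classical implications from $\alpha_j$ to $\beta_j$, and put $\chi^{\mathrm i}\coloneqq\bigwedge_j(\alpha_j\to\beta_j)$.
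\end{proof}

\section{Simulating tense logics}

In this section we code tense frames by posets of depth two. We show that every bi-p-morphic image of a connected code is again a code, unless it has at most two points. The simulation theorem is derived from this fact.

\subsection{Codes}
A \emph{leg} of length $k\geq1$ at a vertex $c$ of a graph is a path $z_0,\dots,z_k=c$ in which $z_0$ has degree $1$ and $z_1,\dots,z_{k-1}$ have degree $2$. Let $P$ be the tree obtained from a path $c_1,c_2,c_3,c_4$ by attaching two legs, of lengths $i$ and $i+1$, at each $c_i$ (Figure \ref{figP}). We make $P$ a poset whose pairs of neighbours are the edges of the tree: the vertices at even distance from $c_1$ are minimal and the others are maximal. In particular, $c_1$ is minimal and $c_4$ is maximal.

\begin{figure}[h]
\centering
\begin{tikzpicture}[scale=.55,point/.style={circle,fill,inner sep=1.4pt}]
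\foreach \i in {1,...,4}{
 \node[point,label=above:{$c_{\i}$}] (c\i) at (3*\i,0) {};
 \draw (3*\i,0)--(3*\i-.6,-.8)--(3*\i-.6,-.8*\i);
 \draw (3*\i,0)--(3*\i+.6,-.8)--(3*\i+.6,-.8*\i-.8);
 \foreach \k in {1,...,\i}{
  \node[point] at (3*\i-.6,-.8*\k){};
  \node[point] at (3*\i+.6,-.8*\k){};}
 \node[point] at (3*\i+.6,-.8*\i-.8){};}
\draw (c1)--(c4);
\end{tikzpicture}
\caption{The graph of the poset $P$.}\label{figP}
\end{figure}

\begin{Definition}
The \emph{code} $\F^\sharp$ of a general tense frame $\F$ on $(W,R)$ is the set $W\times P$, ordered by
\[
(x,s)\leq(y,t)\iff(x=y\text{ and }s\leq t)\ \text{ or }\ (s=c_1,\ t=c_4\text{ and }xRy).
\]
An upset $Z$ of $\F^\sharp$ is admissible if all its sections $Z_s\coloneqq\{x:(x,s)\in Z\}$ are admissible in $\F$.
\end{Definition}

For every $Z\subseteq W\times P$, the set $(\up Z)_t$ is the union of the $Z_s$ with $s\leq t$, together with $\Diamond_PZ_{c_1}$ if $t=c_4$. Dually, $(\down Z)_s$ is the union of the $Z_t$ with $t\geq s$, together with $\Diamond_FZ_{c_4}$ if $s=c_1$. So the admissible upsets form a bi-Heyting algebra whose operations are computed on sections by tense terms. We denote it by $H(A)$, where $A$ is the algebra of $\F$. Clearly $H(A^I)\cong H(A)^I$. If $X$ is a tense space, then $X^\sharp$ with the product topology is the bi-Esakia space dual to $H(A)$.

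The admissible upsets are the sets $\up Z$ where $Z$ has admissible sections. Hence, using $|P|$ tense variables for each variable of a bi-intuitionistic formula $\alpha$, we can compute tense formulas $\alpha_s$ that define the sections of the value of $\alpha$. For $\alpha^\flat\coloneqq\bigwedge_{s\in P}\alpha_s$ we obtain
\begin{equation}\label{flat}
\F^\sharp\models\alpha\iff\F\models\alpha^\flat .
\end{equation}
Given a tense logic $T$, we set
\[
T^\sharp\coloneqq\{\alpha\in\G:\alpha^\flat\in T\}\qquad\text{and}\qquad\Sim\coloneqq\Kt^\sharp .
\]
If $T=\Log(\F)$, then $T^\sharp=\Log(\F^\sharp)\cap\G$, so $T^\sharp$ is a bi-intermediate logic. If moreover $\F$ is nonempty, then $T^\sharp=\Log(\F^\sharp)$ by Lemma \ref{gthree}(iii).

\subsection{Images of codes}

\begin{Definition}
A \emph{sorting} of a poset $Z$ is a map $\sigma\colon Z\to P$ that satisfies the following conditions at every $z\in Z$:
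\begin{enumerate}[\normalfont(a)]
\item if $u\leq v$ and $z\in\{u,v\}$, then $\sigma(u)\leq\sigma(v)$ or $(\sigma(u),\sigma(v))=(c_1,c_4)$;
\item for each $t$ comparable with $\sigma(z)$, including $t=\sigma(z)$, exactly one point comparable with $z$ has sort $t$.
\end{enumerate}
Here $\sigma(z)$ is the \emph{sort} of $z$. The points of sorts $c_1,\dots,c_4$ are the \emph{core} points.
\end{Definition}

Every code is sorted by its second projection. Conversely, let $\sigma$ be a sorting of $Z$. Since $P$ is a tree, the edges of $Z$ that lie over edges of $P$ divide $Z$ into disjoint copies of $P$. So $Z$ is the code of the Kripke frame on $W=\sigma^{-1}(c_1)$ in which $xRy$ iff $x$ lies below the point of sort $c_4$ in the copy of $y$.

\begin{Lemma}\label{unique}
Two maps from $B_{11}(z)$ to $P$ that satisfy \textup{(a)} and \textup{(b)} at every point of $B_{10}(z)$ agree at $z$. In particular, a poset has at most one sorting.
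\end{Lemma}

\begin{proof}
Under either map, the core points in $B_{10}(z)$ are those of degree at least $3$. If $z$ is one of them, its sort is $c_i$, where $i$ is the length of the shorter leg at $z$. Otherwise $z$ lies on a unique leg at a core point $c$. Its sort is then determined by the sort of $c$, the length of that leg and the position of $z$ on it. Both legs at $c$ lie within graph distance $10$ of $z$.
\end{proof}

\begin{Lemma}[Rigidity Lemma]\label{rigid}
Let $Z$ be a connected poset with a sorting $\sigma$, and let $f\colon Z\to Z'$ be a surjective bi-p-morphism. If $|Z'|\geq3$, then $Z'$ has a sorting $\sigma'$ with $\sigma=\sigma'\circ f$.
\end{Lemma}

\begin{proof}
The map $f$ preserves minimality and maximality. Every point of $Z$ is minimal or maximal. No point of $Z'$ is both, since $Z'$ is connected and not a singleton. It follows that $f$ maps the neighbours of each $z$ onto the neighbours of $f(z)$.

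Let $z_0,\dots,z_k$ be a leg in $Z$. Then $f(z_0)$ has degree $1$, and for $0<j<k$ the neighbours of $f(z_j)$ are $f(z_{j-1})$ and $f(z_{j+1})$. So the walk $f(z_0),\dots,f(z_k)$ starts at a vertex of degree $1$, and it turns back only at vertices of degree $1$.

Suppose that the graph of $Z'$ is a finite path $0,1,\dots,m$, where $m\geq2$. The walk above gives $f(z_k)\equiv\pm k\pmod m$. The two legs at a point of sort $c_1$ then yield $1\equiv\pm2\pmod m$, so $m=3$. The two legs at a point of sort $c_2$ yield $2\equiv\pm3\pmod m$, so $m=5$. This is a contradiction, and hence $Z'$ is not a finite path.

If the walk above turned back, its part up to the first turn would be all of $Z'$, and $Z'$ would be a finite path. Therefore $f$ maps legs to legs of the same length.

Now let $z$ have sort $c_i$. Then $f(z)$ has legs of lengths $i$ and $i+1$, and these leave $f(z)$ through different neighbours. As $Z'$ is not a finite path, $f(z)$ has a third neighbour. So core points are mapped to points of degree at least $3$, whereas all other points are mapped to points of degree at most $2$. The neighbours of $z$ that are not on its two legs are core points. Consequently, the only legs at $f(z)$ are the images of the two legs at $z$, and $f(z)$ determines $i$.

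If $z$ is not a core point, it lies on a leg at a core point $c$. Then $f(z)$ lies in the same position on a leg of the same length at $f(c)$. This is the only leg at a point of degree at least $3$ that contains $f(z)$. So again $f(z)$ determines $\sigma(z)$.

Thus $\sigma'(f(z))\coloneqq\sigma(z)$ is well defined. Conditions (a) and (b) pass from $z$ to $f(z)$, because $f[\up z]=\up f(z)$ and $f[\down z]=\down f(z)$.
\end{proof}

\subsection{Coded spaces}
We call a bi-Esakia space $Y$ \emph{coded} if $Y^\circ$ has a sorting that is continuous for the discrete topology on $P$. In this case $Y$ has no three-element chain, and $Y^\circ$ is the code of a Kripke frame $(W,R)$, where $W$ is the set of points of sort $c_1$. Let $Y^\flat$ be $(W,R)$ with the relatively clopen subsets of $W$ as admissible sets. For a tense space $X$, the space $X^\sharp$ is coded and $(X^\sharp)^\flat\cong X$.

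\begin{Proposition}\label{decode}
If $Y$ is coded, then $Y^\flat$ is a general tense frame and $\Log(Y)\cap\G=\Log(Y^\flat)^\sharp$.
\end{Proposition}

\begin{proof}
Recall that $Y^\circ$ is open. Let $Z$ be relatively clopen in $Y^\circ$, and let $K\subseteq Y^\circ$ be clopen in $Y$. Then $\down Z\cap K=\down(Z\cap\up K)\cap K$ is clopen in $Y$. So $\down Z$ is relatively clopen, and dually so is $\up Z$.

The diamonds of $(W,R)$ are composed of $\up$, $\down$ and intersections with sorts. The same is true of the maps that move sets from one sort to another within the copies of $P$. Hence $Y^\flat$ is a general frame, and $(Y^\flat)^\sharp$ is $Y^\circ$ with its relatively clopen upsets.

For $y\in Y^\circ$, the compact set $B_n(y)$ lies in some clopen $K\subseteq Y^\circ$. A relatively clopen upset $U$ of $Y^\circ$ agrees on $K$ with the clopen upset $\up(U\cap K)$ of $Y$. By locality, a formula can fail at a point of $Y^\circ$ iff it is refuted in $(Y^\flat)^\sharp$. The claim now follows from \eqref{flat} and Lemma \ref{gthree}(ii).
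\end{proof}

\begin{Proposition}\label{coded}
A bi-Esakia space validates $\Sim$ iff it is coded.
\end{Proposition}

\begin{proof}
Coded spaces validate $\Sim$ by Proposition \ref{decode}. Conversely, the variety of $\Sim$ is generated by some $H(A)$, and $H(A)^I\cong H(A^I)$. So every space validating $\Sim$ is a closed union of components of a space $Y$ for which there are a tense space $X$ and a surjective continuous bi-p-morphism $f\colon X^\sharp\to Y$. It suffices to show that this $Y$ is coded.

By Lemmas \ref{unique} and \ref{rigid}, the poset $Y^\circ$ has a sorting $\sigma$ with $\sigma(f(x,s))=s$ whenever $f(x,s)\in Y^\circ$. The sets $\sigma^{-1}(s)=Y^\circ\cap f[X\times\{s\}]$ form a finite partition of $Y^\circ$ into relatively closed sets. Hence $\sigma$ is continuous.
\end{proof}

The sorts of a coded space are not defined by variable-free formulas. They can, however, be defined near any point at which $\gamma$ is false.

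\begin{Lemma}\label{terms}
For every $n$ there are order formulas $\tau^n_s$ $(s\in P)$, in the variables $p,q$ of $\gamma$, with the following property. In a coded space and under any valuation, if $\gamma$ is false at $y$ and $z\in B_n(y)$, then $\tau^n_s$ is true at $z$ iff $z$ has sort $s$.
\end{Lemma}

\begin{proof}
Let $Y_0$ be the dual of the free algebra on $p,q$ in the variety of $\Sim$. It is coded by Proposition \ref{coded}. Let $K\subseteq Y_0^\circ$ be the clopen set on which $\bx^n\gamma$ is false under the canonical valuation. The points of sort $s$ in $K$ form a clopen set. This set is defined by a Boolean combination $\tau_s^n$ of bi-intuitionistic formulas in $p,q$.

A valuation on a coded space $Y$ induces a continuous bi-p-morphism $g\colon Y\to Y_0$, and $z$ and $g(z)$ satisfy the same formulas in $p,q$. If $\gamma$ is false at $y$, then $g[B_n(y)]\subseteq K$, and $g$ maps the component of $y$ onto a large component. By Lemmas \ref{unique} and \ref{rigid}, $g$ preserves sorts on this component.
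\end{proof}

A \emph{sorted formula} is an order formula that does not contain $p,q$ but may contain a constant for each $s\in P$, interpreted as the set of points of sort $s$. Let $\chi$ be a sorted formula of modal depth $n$. Write $\chi[\tau]$ for the result of replacing each constant $s$ by $\tau^{n+1}_s$, and put
\[
\chi^+\coloneqq\big(\gamma\vee\bx\,\chi[\tau]\big)^{\mathrm i}.
\]
Since $\gamma\in\G$, we have $\chi^+\in\G$. By Lemmas \ref{gthree}(i), \ref{translation} and \ref{terms}, every coded space $Y$ satisfies
\begin{equation}\label{plus}
Y\models\chi^+\iff\chi\text{ is true throughout $Y^\circ$ under all valuations.}
\end{equation}

\begin{Proposition}\label{finax}
The logic $\Sim$ is finitely axiomatizable.
\end{Proposition}

\begin{proof}
Let $\kappa$ be a sorted formula saying that exactly one constant is true at the current point and that (a) and (b) hold there. To express uniqueness in (b), we use the formulas $s\wedge\Diamond(t\wedge r)\to\neg\Diamond(t\wedge\neg r)$. Here $r$ is a variable, the connectives are classical, and $\Diamond\varphi$ stands for $\du\varphi\vee\dd\varphi$. These formulas do express uniqueness, because clopen sets separate points. We claim that
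\[
\Sim=\bipc+\gamma_1+(\bx^{12}\kappa)^+ .
\]
Coded spaces validate both axioms. Conversely, let $Y$ validate them. By $\gamma_1$, it has no three-element chain, so Lemma \ref{translation} applies to it.

Take $y\in Y^\circ$ and a valuation of $p,q$ that makes $\bx\gamma$ false at $y$. By the second axiom, the clopen sets defined by the formulas $\tau_s$ give a map $B_{12}(y)\to P$ that satisfies (a) and (b) on $B_{11}(y)$. By Lemma \ref{unique}, its value at a point $z\in B_1(y)$ depends only on $z$, and not on $y$ or the valuation. These values therefore form a sorting of $Y^\circ$. It is continuous, since the valuation chosen for $y$ serves for all points of the clopen set on which $\bx\gamma$ is false. So $Y$ is coded, and it validates $\Sim$.
\end{proof}

\subsection{The simulation theorem}

\begin{Theorem}[Simulation Theorem]\label{simulation}
The map $T\mapsto T^\sharp$ is a lattice isomorphism from $\NExt(\Kt)$ onto $[\Sim,\G]=\Lambda(\Sim)\smallsetminus\{\cpc\}$. Each of the following properties holds for $T$ iff it holds for $T^\sharp$: finite axiomatizability, decidability, Kripke completeness, the finite model property, tabularity and local tabularity.
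\end{Theorem}

\begin{proof}
The map preserves order. If $L\in[\Sim,\G]$, then $L=\Log(Y)$ for a coded $Y$ by Proposition \ref{coded}. Hence $L=\Log(Y^\flat)^\sharp$ by Proposition \ref{decode}, and the map is onto.

Given a tense formula $\varphi$, which we may assume not to contain $p,q$, define a sorted formula $\varphi'$ by the replacements
\begin{align*}
\Diamond_F\psi&\ \mapsto\ \du\big(c_4\wedge\dd(c_3\wedge\du(c_2\wedge\dd(c_1\wedge\psi)))\big),\\
\Diamond_P\psi&\ \mapsto\ \du\big(c_2\wedge\dd(c_3\wedge\du(c_4\wedge\dd(c_1\wedge\psi)))\big).
\end{align*}
Put $\varphi^\sharp\coloneqq(c_1\to\varphi')^+$, where the implication is classical. By \eqref{plus}, a tense space $X$ validates $\varphi$ iff $X^\sharp$ validates $\varphi^\sharp$. So $\varphi\in T$ iff $\varphi^\sharp\in T^\sharp$. Hence the map reflects order, and it is an isomorphism.

\emph{Finite axiomatizability.} Isomorphisms preserve compact elements. So $T$ is finitely axiomatizable iff $T^\sharp$ is finitely axiomatizable over $\Sim$, and Proposition \ref{finax} applies.

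\emph{Decidability.} If $T$ is decidable, then so is $T^\sharp$, by its definition. Conversely, given $\varphi$, search for some $\alpha\in\G$ with $\Kt+\alpha^\flat=\Kt+\varphi$. This condition is recursively enumerable, and $\alpha=\varphi^\sharp$ satisfies it. For the formula found, $\varphi\in T$ iff $\alpha\in T^\sharp$.

\emph{Kripke completeness, the finite model property and tabularity.} If $T$ is the logic of a class of Kripke frames, then $T^\sharp$ is the logic of their codes together with the two-element chain.

Conversely, let a poset $Z$ validate $\Sim$. The dual $Y$ of the algebra of all upsets of $Z$ is coded, and it contains $Z$ as its subposet of topologically isolated points. For $z\in Z^\circ$ and $t$ comparable with $\sigma(z)$, the set $(\up z\cup\down z)\cap\sigma^{-1}(t)$ is an open singleton of $Y$, so it is contained in $Z$. Thus the sorting restricts to $Z^\circ$. It follows that $Z^\circ\cong\F_Z^\sharp$ for a Kripke frame $\F_Z$, which is finite if $Z$ is, and that $\Log(Z)\cap\G=\Log(\F_Z)^\sharp$. So if $T^\sharp$ is the logic of a class of posets $Z$, then $T$ is the logic of the frames $\F_Z$.

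\emph{Local tabularity.} We may assume that $T$ is consistent. Formulas $\alpha,\beta$ are equivalent in $T^\sharp$ whenever $\alpha_s$ and $\beta_s$ are equivalent in $T$ for all $s\in P$. So $T^\sharp$ is locally tabular if $T$ is.

Conversely, let $A$ be an infinite algebra for $T$ with generators $a_1,\dots,a_k$ and dual space $X$. The sets $X\times\{s\}$ and $a_j\times\{c_1\}$ lie in the Boolean algebra generated by some finitely generated subalgebra $C$ of $H(A)$. This Boolean algebra is closed under $\up$ and $\down$, so it contains $a\times\{c_1\}$ for every $a\in A$. Hence $C$ is infinite, and $T^\sharp$ is not locally tabular.
\end{proof}

\section{Lattices of extensions}

A \emph{subshift} is a closed shift-invariant subset $S$ of $\{0,1\}^{\Z}$. It is \emph{aperiodic} if it contains no periodic sequence. We write $\mathcal O(S)$ for the lattice of relatively open shift-invariant subsets of $S$. This section is devoted to the following characterization.

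\begin{Theorem}\label{main}
The following conditions are equivalent for a lattice $D$:
\begin{enumerate}[\normalfont(i)]
\item $D$ is linked;
\item $D\oplus1\cong\Lambda(L)$ for some bi-intermediate logic $L$;
\item $D\cong\NExt(T)$ for some tense logic $T$;
\item $D\cong\mathcal O(S)$ for some aperiodic subshift $S$.
\end{enumerate}
\end{Theorem}

Besides the Simulation Theorem, the proof takes three steps:
\begin{itemize}
\item Step 1: the intervals $[L,\G]$ are linked;
\item Step 2: every linked lattice has the form $\mathcal O(S)$ with $S$ aperiodic;
\item Step 3: every such $\mathcal O(S)$ is the lattice of extensions of a tense logic.
\end{itemize}

\subsection{Step 1}

\begin{Proposition}\label{necessary}
If $L\subseteq\G$ is a bi-intermediate logic, then $[L,\G]$ is linked.
\end{Proposition}

\begin{proof}
The interval is distributive and algebraic, and its compact elements are the logics $L+\alpha$ with $\alpha\in\G$. Its top is compact by Lemma \ref{gthree}(ii). It remains to verify \eqref{link}.

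Let $L+\alpha+\beta=\G$, where $\alpha$ and $\beta$ have no variable in common. Apply \eqref{deduction} to $\bx\gamma\in L+(\alpha\wedge\beta)$ and use Lemma \ref{gthree}(i). We obtain $m$ such that, in every space $Y$ validating $L$, each $y\in Y^\circ$ is $\alpha$-close or $\beta$-close. Here \emph{$\alpha$-close} means that $\alpha$ can fail at some point of $B_m(y)$. We claim that
\[
(L+\alpha)\cap(L+\beta)=L+\delta,\qquad\text{where }\delta\coloneqq\bx^{m+1}\alpha\vee\bx^{m+1}\beta .
\]
The inclusion from right to left is clear. For the other, suppose that $\chi\in(L+\alpha)\cap(L+\beta)$ can fail at a point of a space validating $L$. By \eqref{deduction}, the component of this point contains a point at which $\alpha$ can fail and a point at which $\beta$ can fail. This component is large, since $\alpha\in\G$.

Join these two points by a path, and let $y$ be the last $\alpha$-close point on it. Then either $y$ itself or the next point of the path is $\beta$-close. As $\alpha$ and $\beta$ have no common variable, the two valuations involved can be combined, and $\delta$ can fail at $y$. So $\chi$ is valid in every space validating $L+\delta$.
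\end{proof}

\subsection{Step 2}

\begin{Proposition}\label{subshift}
Every linked lattice is isomorphic to $\mathcal O(S)$ for some aperiodic subshift $S$.
\end{Proposition}

The one-element lattice is $\mathcal O(\emptyset)$. So we may fix a nonempty sober space $X$ whose lattice of open sets is linked. Let $\mathcal B=\{a_0,a_1,\dots\}$ be the set of its nonempty compact open subsets. It is a basis, and $X\in\mathcal B$.

The subshift will be built from longer and longer words, each labelled by a member of $\mathcal B$. The label of a word is meant to be the set of those points of $X$ whose sequences contain that word.

\begin{Definition}
A \emph{stage} is a finite directed graph $\Gamma$ whose vertices, called \emph{blocks}, are distinct binary words of a common length, together with a label $U(b)\in\mathcal B$ for each block $b$. We require:
\begin{enumerate}[\normalfont(S1)]
\item if $b\to b'$, then one of $U(b),U(b')$ contains the other;
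\item for each $x\in X$, the subgraph $\Gamma(x)$ induced on $\{b:x\in U(b)\}$ is strongly connected and contains \emph{twins}, that is, distinct blocks $e,f$ with $e\to e$, $e\to f$, $f\to e$ and $f\to f$;
\item if $b\to b'$, then a block can occur in the word $bb'$ only as its first or its second half.
\end{enumerate}
\end{Definition}

We identify a walk in $\Gamma$ with the concatenation of its blocks. By (S3), every occurrence of a block in a walk is one of the terms of that walk. The next lemma is the only place in this step where \eqref{link} is used.

\begin{Lemma}\label{stage}
Let $\Gamma$ be a stage, and let $\mathcal A\subseteq\mathcal B$ be a finite set containing $X$ and all labels of $\Gamma$. There is a stage $\Gamma^+$, with longer blocks, such that:
\begin{enumerate}[\normalfont(i)]
\item every block $d$ of $\Gamma^+$ has a \emph{centre} $x_d\in U(d)$ such that $U(d)\subseteq a$ whenever $x_d\in a\in\mathcal A$;
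\item every block $d$ of $\Gamma^+$ is a walk in $\Gamma(x_d)$ that uses every edge of $\Gamma(x_d)$;
\item if $d\to d'$ in $\Gamma^+$, then $dd'$ is a walk in $\Gamma$;
\item every $a\in\mathcal A$ is a union of labels of $\Gamma^+$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Call $w\in\mathcal B$ \emph{small} if it has a centre in the sense of (i). The small sets form a basis. If $w$ is small with centre $x$, then $\Gamma(x)$ consists of the blocks whose labels contain $w$. We denote this graph by $\Gamma(w)$. Thus $\Gamma(w')\subseteq\Gamma(w)$ for small sets $w\subseteq w'$.

\emph{The graph.} Choose small sets $w_1,\dots,w_k$ such that every $a\in\mathcal A$ is a union of some of them. In particular, they cover $X$. For each partition of $\{1,\dots,k\}$ into two parts $I$ and $J$, the set
\[
\Big(\bigcup_{i\in I}w_i\Big)\cap\Big(\bigcup_{j\in J}w_j\Big)
\]
is compact by \eqref{link}. Cover it by finitely many small sets $t$, each contained in $w_i\cap w_j$ for some $i\in I$ and $j\in J$. Call the resulting triples $(t,i,j)$, for all ordered pairs $(I,J)$, \emph{transitions}.

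The vertices of $\Gamma^+$ are the transitions $(t,i,j)$, labelled by $t$, and the pairs $(i,\varepsilon)$ with $1\leq i\leq k$ and $\varepsilon\in\{0,1\}$, labelled by $w_i$. The edges are
\[
(i,\varepsilon)\to(i,\varepsilon'),\qquad(i,\varepsilon)\to(t,i,j),\qquad(t,i,j)\to(j,\varepsilon).
\]
Conditions (S1), (i) and (iv) are clear.

To prove (S2), let $x\in w_{i_0}$. Then $(i_0,0)$ and $(i_0,1)$ are twins in $\Gamma^+(x)$. Let $I$ be the set of those $i$ for which $(i,0)$ can be reached from $(i_0,0)$ within $\Gamma^+(x)$, and let $J$ be its complement. If $x\in w_j$ for some $j\in J$, then $x\in t$ for some transition $(t,i,j')$ with $i\in I$ and $j'\in J$. Then $(j',0)$ can be reached, a contradiction. So all pairs in $\Gamma^+(x)$ can be reached from one another. Each transition in $\Gamma^+(x)$ has an edge from such a pair and an edge to one. Hence $\Gamma^+(x)$ is strongly connected.

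\emph{The words.} For each $i$, fix twins $e_i,f_i$ in $\Gamma(w_i)$. Let $d$ be a vertex $(t,i,j)$, or a vertex $(i,\varepsilon)$, in which case we put $j\coloneqq i$. The graph $\Gamma(U(d))$ is strongly connected and contains $\Gamma(w_i)$ and $\Gamma(w_j)$. Choose a walk $u_d$ in it from $f_i$ to $f_j$ that uses every edge.

The first term of $u_d$ may be replaced by $f_ivf_i$, for any word $v$ in $e_i$ and $f_i$. We can therefore arrange that the walks $u_d$ are pairwise distinct and have the same number $m$ of terms. Now identify $d$ with the word $e_i^{\,m+1}u_d$. These words are distinct and of equal length. Condition (ii) holds by construction, and (iii) holds because $f_j\to e_j$.

Finally, let a block $d''$ occur in $dd'$, where $d\to d'$. By (S3) for $\Gamma$, it occurs as a sequence of consecutive terms of the walk $dd'$. It begins with $m+1$ equal terms. Since $e_i\neq f_i$ for all $i$, the only runs of $m+1$ equal terms in $dd'$ are at the beginning of $d$ and at the beginning of $d'$. This proves (S3) for $\Gamma^+$.
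\end{proof}

Let $\Gamma_0$ consist of the words $0$ and $1$, both labelled by $X$, with all four edges. Let $\Gamma_{n+1}\coloneqq\Gamma_n^+$, where $\mathcal A$ consists of $X$, the sets $a_0,\dots,a_n$ and the labels of $\Gamma_n$. The blocks of $\Gamma_n$ are said to have \emph{level} $n$. Their length $\ell_n$ tends to infinity. By (i) and (ii), if a block $b$ is a term of a block $d$ of the next level, then $U(d)\subseteq U(b)$.

Let $S_n$ be the set of all shifts of bi-infinite walks in $\Gamma_n$. Define $S_n(x)$ in the same way from $\Gamma_n(x)$. These sets are subshifts, and they decrease as $n$ grows. Put
\[
S\coloneqq\bigcap_nS_n .
\]
By (S3), each $s\in S$ is divided into blocks of level $n$ in exactly one way, and these are the only occurrences of such blocks in $s$. The division at level $n$ refines the division at level $n+1$. If $s$ had period $k$, then every $\ell_n$ would divide $k$. So $S$ is aperiodic.

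A \emph{pair} of level $n$ is a word $g=bb'$ with $b\to b'$ in $\Gamma_n$. We put $U(g)\coloneqq U(b)\cap U(b')$. By (S1), this is one of the two labels.

\begin{Lemma}\label{pairs}
Let $g$ be a pair of level $n$, and let $m>n$.
\begin{enumerate}[\normalfont(i)]
\item If $x\in U(g)$, then $g$ occurs in some block of $\Gamma_m(x)$.
\item The pair $g$ occurs in every block $d$ of level $m$ with $U(d)\subseteq U(g)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
We argue by induction on $m$. In (ii) we have $x_d\in U(g)$. If $m=n+1$, then $g$ is an edge of $\Gamma_n(x_d)$. If $m>n+1$, then $g$ occurs in a block of $\Gamma_{m-1}(x_d)$, by (i) for $m-1$. In both cases $g$ occurs in $d$, by Lemma \ref{stage}(ii).

For (i), repeated use of Lemma \ref{stage}(iv) gives a block $d$ of level $m$ with $x\in U(d)\subseteq U(g)$. Now apply (ii).
\end{proof}

\begin{Lemma}\label{point}
For each $s\in S$ there is a point $\pi(s)\in X$ such that an open set $O$ contains $\pi(s)$ iff $U(b)\subseteq O$ for some block $b$ occurring in $s$. Moreover, a pair $g$ occurs in $s$ iff $\pi(s)\in U(g)$.
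\end{Lemma}

\begin{proof}
Let $\mathcal F$ be the family of open sets that contain the label of a block occurring in $s$. Any two occurrences of blocks in $s$ lie within two consecutive blocks of some higher level. By (S1), one of these two blocks has a label contained in the labels of both given blocks. So $\mathcal F$ is a proper filter.

Suppose that $b$ occurs in $s$ and that $U(b)\subseteq\bigcup_{i\in I}O_i$, with each $O_i$ open. By compactness, $U(b)$ is covered by finitely many sets $a_j$, each contained in some $O_i$. Let $n$ exceed their indices and the level of $b$. The occurrence of $b$ lies in a block $d$ of level $n+1$, and $U(d)\subseteq U(b)$. The centre of $d$ lies in one of the chosen sets $a_j$, and then $U(d)\subseteq a_j$. Hence some $O_i$ belongs to $\mathcal F$. So $\mathcal F$ is completely prime, and sobriety gives the point $\pi(s)$.

If a pair $g$ occurs in $s$, then $U(g)\in\mathcal F$. Conversely, if $U(g)\in\mathcal F$, then $s$ contains blocks $d$ of arbitrarily high level with $U(d)\subseteq U(g)$. By Lemma \ref{pairs}(ii), $g$ occurs in $s$.
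\end{proof}

\begin{proof}[Proof of Proposition \ref{subshift}]
We show that $O\mapsto\pi^{-1}[O]$ is an isomorphism from the lattice of open subsets of $X$ onto $\mathcal O(S)$. By Lemma \ref{point}, each $\pi^{-1}[O]$ is open and invariant. The map clearly preserves unions.

Let $V\in\mathcal O(S)$ and $s\in V$. As $V$ is open and invariant, $s$ contains a finite word such that every member of $S$ containing this word lies in $V$. The word is part of a pair $g$ occurring in $s$. By Lemma \ref{point}, $s\in\pi^{-1}[U(g)]\subseteq V$. So $V$ is a union of sets of the form $\pi^{-1}[O]$, and the map is onto.

It remains to show that the map reflects order. Let $x\in O\smallsetminus O'$. By Lemma \ref{stage}(iv) and (S2), there is a pair $g$ with $x\in U(g)\subseteq O$. By Lemma \ref{pairs}(i) and (S2), for all large $m$ some member of $S_m(x)$ has an occurrence of $g$ at position $0$. By compactness, so does some $s\in\bigcap_mS_m(x)$. Then $\pi(s)\in O$. On the other hand, the label of every block occurring in $s$ contains $x$, so $\pi(s)\notin O'$.
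\end{proof}

\subsection{Step 3}
For $s\in\{0,1\}^\Z$, let $\F_s$ be the Kripke frame on $\Z\cup\{n^*:s_n=1\}$ whose relation consists of the pairs $(n,n+1)$ and $(n,n^*)$. For a subshift $S$, let $T(S)$ be the tense logic of the frames $\F_s$ with $s\in S$.

\begin{Proposition}\label{tense}
Let $S$ be an aperiodic subshift. Then $V\mapsto T(S\smallsetminus V)$ is an isomorphism from $\mathcal O(S)$ onto $\NExt(T(S))$.
\end{Proposition}

\begin{proof}
In $\F_s$, the formula $\lambda\coloneqq\Diamond_F\top$ defines $\Z$, and $\Diamond_F\neg\lambda$ defines $\{n:s_n=1\}$. So for each finite word $w$ there is a variable-free formula $\omega_w$ that is true exactly at the positions where an occurrence of $w$ begins. For a subshift $S'$, we have $\neg\omega_w\in T(S')$ iff $w$ occurs in no member of $S'$. A subshift is determined by the words occurring in it, so the map in the statement is an order embedding.

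Let $X$ be a tense space validating $T(S)$. It validates $\Diamond_P\top$, $\lambda\to\Diamond_F\lambda$ and
\[
\Diamond_Pr\to\Box_Pr,\qquad
\Diamond_F(\lambda\wedge r)\to\Box_F(\lambda\to r),\qquad
\Diamond_F(\neg\lambda\wedge r)\to\Box_F(\neg\lambda\to r).
\]
Since clopen sets separate points, every point of $X$ has exactly one predecessor. Likewise, every point satisfying $\lambda$ has exactly one successor satisfying $\lambda$, and at most one other successor, which has no successors. So each connected component of $X$ is a copy of $\Z$ or a finite cycle, with such extra points attached.

Reading the formula $\Diamond_F\neg\lambda$ along a component gives a sequence $s$. All finite words of $s$ occur in $S$, because $X$ validates the formulas $\neg\omega_w$ in $T(S)$. Hence $s\in S$. As $S$ is aperiodic, the component is not a cycle, and it is isomorphic to $\F_s$.

Only finitely many points lie within a given distance of a point of $X$, and every valuation on a finite set extends to a valuation by clopen sets. By locality, $\Log(X)$ is the logic of the Kripke frames $\F_s$ that occur as components of $X$. By locality again, it equals $T(S')$, where $S'\subseteq S$ is the least subshift containing these sequences $s$. So the map is onto.
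\end{proof}

\subsection{The proof of Theorem \ref{main} and its consequences}

\begin{proof}[Proof of Theorem \ref{main}]
The implications (i)$\Rightarrow$(iv) and (iv)$\Rightarrow$(iii) are Propositions \ref{subshift} and \ref{tense}. If (iii) holds, then Theorem \ref{simulation} gives $\Lambda(T^\sharp)=[T^\sharp,\G]\oplus1\cong D\oplus1$, which is (ii). Finally, assume (ii). Then $L\neq\cpc$, and $D\cong[L,\G]$ by Lemma \ref{gthree}(iii). So $D$ is linked by Proposition \ref{necessary}.
\end{proof}

In algebraic terms, the subvariety lattices of non-Boolean varieties of bi-Heyting algebras are exactly the duals of the lattices $D\oplus1\oplus1$ with $D$ linked. The proof also shows that each $D\oplus1$ is realized by a logic of depth at most two, all of whose extensions are Kripke complete.

\begin{Corollary}\label{intervals}
A lattice is isomorphic to an interval of $\Lambda(\bipc)$ iff it is distributive and algebraic and has at most countably many compact elements.
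\end{Corollary}

\begin{proof}
These properties are inherited by intervals. Conversely, if $D$ has them, then $D\oplus1$ is linked, because its top is compact and join-irreducible. Now apply Theorem \ref{main} to $D\oplus1$.
\end{proof}

\begin{Corollary}\label{modal}
Let $n\geq2$ be finite. A lattice is isomorphic to the lattice of normal extensions of a normal modal logic with $n$ unary operators iff it is linked.
\end{Corollary}

\begin{proof}
Tense logics are bimodal logics, and further operators can be made trivial by the axioms $\Box_i\bot$. So every linked lattice occurs, by Theorem \ref{main}.

For the converse, only \eqref{link} needs proof. Put $\blacksquare\varphi\coloneqq\varphi\wedge\Box_1\varphi\wedge\dots\wedge\Box_n\varphi$. Suppose that $L+\alpha+\beta$ is inconsistent, where $\alpha$ and $\beta$ have no common variable. Call a point $\alpha$-close if it reaches, in at most $m$ steps, a point at which $\alpha$ can fail. By the modal deduction theorem, we can choose $m$ so that every point of every descriptive frame for $L$ is $\alpha$-close or $\beta$-close.

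Let $\chi\in(L+\alpha)\cap(L+\beta)$ be false at a point $x$ of such a frame. By symmetry, we may assume that $x$ is $\alpha$-close. Since $\chi\in L+\beta$, there is a path from $x$ to a point at which $\beta$ can fail. The formula $\delta\coloneqq\blacksquare^{m+1}\alpha\vee\blacksquare^{m+1}\beta$ can fail at the last $\alpha$-close point of this path. As in Proposition \ref{necessary}, we conclude that $(L+\alpha)\cap(L+\beta)=L+\delta$.
\end{proof}

The lattice of normal bimodal logics is isomorphic to an interval of the lattice $\NExt(\mathsf K)$ of normal unimodal logics \cite{KW}. Hence Corollary \ref{intervals} also holds with $\NExt(\mathsf K)$ in place of $\Lambda(\bipc)$.

\begin{Example}\label{example}
Let $X=\omega\cup\{u,v\}$, where the open sets are the subsets of $\omega$ and the cofinite subsets of $X$. The lattice $D$ of open sets is distributive and algebraic. It has countably many compact elements, and its top is compact. The compact open sets $\omega\cup\{u\}$ and $\omega\cup\{v\}$ cover $X$, but their intersection is not compact. So $D$ is an interval of $\Lambda(\bipc)$, although $D\oplus1$ is not of the form $\Lambda(L)$.
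\end{Example}

We end by returning to the logic of co-trees. In $\Lambda(\lc)$ and in $\Lambda(\ipc)$, the intersection of $L+\alpha$ and $L+\beta$, for $\alpha,\beta$ without common variables, is axiomatized over $L$ by $\bx\alpha\vee\bx\beta$ and by $\alpha\vee\beta$, respectively. So the lattice of Example \ref{example} is an interval of neither. We have not determined which lattices do occur in these two settings. The table summarizes the comparison.

\medskip
\begin{center}
\begin{tabularx}{\textwidth}{|>{\centering\arraybackslash}X|>{\centering\arraybackslash}X|}
\hline
$\lc$ & $\Sim$\\
\hline
the dual spaces are the bi-Esakia co-forests \cite{BMM} & the dual spaces are the coded spaces\\
\hline
$|\Lambda(\lc)|=2^{\aleph_0}$ \cite{BMM} & $\Lambda(\Sim)\cong\NExt(\Kt)\oplus1$\\
\hline
finitely axiomatizable extensions are closed under binary intersections & finitely axiomatizable extensions are not closed under binary intersections\\
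\hline
some intervals of $\Lambda(\bipc)$ have no copy among the intervals of $\Lambda(\lc)$ & every lattice $\Lambda(L)$ is isomorphic to a principal filter of $\Lambda(\Sim)$\\
\hline
\end{tabularx}
\end{center}

\begin{thebibliography}{99}

\bibitem{ABT} J. P. Aguilera, N. Bezhanishvili and T. Takahashi. The cardinalities of intervals of equational theories and logics. arXiv:2603.27203, 2026.

\bibitem{BMM} N. Bezhanishvili, M. Martins and T. Moraschini. Bi-intermediate logics of trees and co-trees. \emph{Annals of Pure and Applied Logic} 175, 2024.

\bibitem{Bir} G. Birkhoff. Universal algebra. In \emph{Proceedings of the First Canadian Mathematical Congress (Montreal, 1945)}. University of Toronto Press, 1946.

\bibitem{BE} O. Bratteli and G. A. Elliott. Structure spaces of approximately finite-dimensional $C^*$-algebras, II. \emph{Journal of Functional Analysis} 30, 1978.

\bibitem{CZ} A. Chagrov and M. Zakharyaschev. \emph{Modal Logic}. Oxford University Press, 1997.

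\bibitem{DKT} B. A. Davey, T. Kowalski and C. J. Taylor. Splittings in varieties of logic. \emph{International Journal of Algebra and Computation} 31, 2021.

\bibitem{Esa} L. Esakia. \emph{Heyting Algebras: Duality Theory}. Springer, 2019.

\bibitem{GM} J.-M. Gambaudo and M. Martens. Algebraic topology for minimal Cantor sets. \emph{Annales Henri Poincar\'e} 7, 2006.

\bibitem{GHK} G. Gierz, K. H. Hofmann, K. Keimel, J. D. Lawson, M. Mislove and D. S. Scott. \emph{Continuous Lattices and Domains}. Cambridge University Press, 2003.

\bibitem{Jez} J. Je\v{z}ek. Intervals in the lattice of varieties. \emph{Algebra Universalis} 6, 1976.

\bibitem{Jon} B. J\'onsson. Algebras whose congruence lattices are distributive. \emph{Mathematica Scandinavica} 21, 1967.

\bibitem{KKMS} J. Koussas, T. Kowalski, Y. Miyazaki and M. Stevens. Normal extensions of KTB of codimension 3. In \emph{Advances in Modal Logic} 12. College Publications, 2018.

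\bibitem{KM} T. Kowalski and Y. Miyazaki. All splitting logics in the lattice NExt(KTB). In \emph{Towards Mathematical Philosophy}. Springer, 2009.

\bibitem{Kra} M. Kracht. \emph{Tools and Techniques in Modal Logic}. Elsevier, 1999.

\bibitem{KW} M. Kracht and F. Wolter. Normal monomodal logics can simulate all others. \emph{Journal of Symbolic Logic} 64, 1999.

\bibitem{Lam} W. A. Lampe. A property of the lattice of equational theories. \emph{Algebra Universalis} 23, 1986.

\bibitem{Mal} A. I. Maltsev. Some borderline problems of algebra and logic. In \emph{Proceedings of the International Congress of Mathematicians (Moscow, 1966)}. Mir, 1968.

\bibitem{MM} M. Martins and T. Moraschini. Local tabularity is decidable for bi-intermediate logics of trees and of co-trees. arXiv:2409.14998, 2024.

\bibitem{Rau} C. Rauszer. Semi-Boolean algebras and their applications to intuitionistic logic with dual operations. \emph{Fundamenta Mathematicae} 83, 1974.

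\bibitem{Tho} S. K. Thomason. Reduction of tense logic to modal logic II. \emph{Theoria} 41, 1975.

\bibitem{Wol} F. Wolter. On logics with coimplication. \emph{Journal of Philosophical Logic} 27, 1998.

\end{thebibliography}

\end{document}
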